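\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newcommand{\bbR}{\mathbf{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\varOmega}

\begin{document}

\title[Recurrent curvature of higher order]{The local structure of Lorentzian
manifolds\\ with recurrent curvature of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, locally, the Lorentzian manifolds of any dimension with
$\nabla^kR=\tau\otimes R$ and $\nabla^kR\not\equiv0$, for every $k\ge2$. Each is
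a plane wave, or the product of a flat manifold with a surface or with a
three-dimensional pp-wave.
\end{abstract}

\maketitle

\section*{Introduction}
This paper solves the local classification problem for Lorentzian metrics whose
curvature is recurrent of an arbitrary order.

Given $k\ge1$, we call a pseudo-Riemannian manifold {\it $k$-recurrent\/} if its
curvature tensor $R$ satisfies
\begin{equation}\label{rec}
\nabla^kR\,=\,\tau\otimes R
\end{equation}
for some $k$ times covariant tensor field $\tau$, and $\nabla^kR$ is not
identically zero. The last requirement excludes the $k$th order symmetric
manifolds, which are not treated here.

For $k=1$ these are Ruse's spaces of recurrent curvature, classified in all
signatures by Walker \cite{walker}. The case $k=2$ goes back to Lichnerowicz
\cite{lichnerowicz}. It was studied by Roter \cite{roter}, and completed for
four-dimensional spacetimes by McLenaghan and Thompson \cite{mclenaghan}. For
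arbitrary $k$, the Riemannian case has recently been settled by Senovilla
\cite{senovilla-26}, the only examples being products of surfaces with flat
manifolds. The Lorentzian case of arbitrary order and dimension is the subject of
Senovilla's Conjecture~2 in \cite{senovilla-08}, and is taken up again in
\cite{senovilla-23}, where plane-wave examples are given. To our knowledge it has
remained open.

Theorem~\ref{main} lists all $k$-recurrent Lorentzian metrics with $k\ge2$, near
every point and with no genericity or analyticity assumption. The only ones whose
curvature does not lie in a parallel line bundle are plane waves with a profile
$A$ such that $A^{(k)}=\lambda A$ for a function $\lambda$. Part of the argument
works in all signatures: by Theorem~\ref{anysg}, a $k$-recurrent manifold is
always semi-symmetric, and its scalar curvature vanishes unless it is locally the
product of a surface and a flat manifold. In Remark~\ref{exotic} we show that
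Theorem~\ref{main} does not extend to any signature with two minuses and two
pluses.

The method comes from Derdzinski and Roter's classification of manifolds with
parallel Weyl tensor \cite{derdzinski-roter}. They use the distribution $\cD$,
introduced by Olszak \cite{olszak}, of the vectors which divide all Weyl curvature
$2$-forms. They separate the cases $\dim\cD=2$ and $\dim\cD=1$, and in the latter
recover the metric from variations of geodesics in the flat leaves of
$\cD^\perp$. We do the same with $R$ in place of the Weyl tensor. The Bianchi
identity and (\ref{rec}) make $\cD$ nontrivial. The new difficulty is that $\cD$
need not be parallel, and most of our work goes into controlling its covariant
derivative.

For the Lorentzian manifolds with $\nabla^2R=0$ or $\nabla^3R=0$, see
\cite{alekseevsky-galaev,blanco,galaev}. The older literature on (\ref{rec}) is
surveyed in \cite{senovilla-08,senovilla-23}.

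\section{Preliminaries}\label{prel}
Manifolds are connected, all objects are of class $C^\infty$, and $k\ge2$. We use
the metric $g$ to identify vectors with $1$-forms, and bivectors with $2$-forms
and skew-adjoint endomorphisms, so that $(p\wedge q)X=g(p,X)q-g(q,X)p$. Our
conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$R(X,Y,Z,Z')=g(R(X,Y)Z,Z')$. In $\nabla^jT(X_1,\dots,X_j)$, the argument $X_1$
belongs to the differentiation performed last. The {\it values\/} of $\nabla^jR$
are the algebraic curvature tensors $\nabla^jR(X_1,\dots,X_j)$. A distribution is
{\it autoparallel\/} if $\nabla_XY$ is a section of it whenever $X$ and $Y$ are.

A skew-adjoint endomorphism $A$ acts on tensors as a derivation,
$T\mapsto A\cdot T$. We write $R\cdot T$ for the tensor
$(X,Y)\mapsto R(X,Y)\cdot T$. By the Ricci identity, for all $m\ge0$,
\begin{equation}\label{ric}
\nabla^m(R\cdot T)\ \text{ arises from }\ \nabla^{m+2}T\ \text{ by alternating
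the slots }m+1,\,m+2.
\end{equation}
In particular, if $\nabla^mT=0$, then $(R\,\cdot)^jT=0$ whenever $2j\ge m$. Also,
if $\nabla^mT=0$ and $T$ vanishes on a nonempty open set, then $T=0$, since
$T,\dots,\nabla^{m-1}T$ satisfy a linear differential equation along every curve.

\begin{lemma}\label{span}
In a $k$-recurrent manifold, the values of $R,\nabla R,\dots,\nabla^{k-1}R$ span a
parallel bundle $\cE$ of algebraic curvature tensors. The values of
$\nabla^{k+i}R$ are linear combinations of those of $R,\dots,\nabla^iR$.
\end{lemma}
\begin{proof}
Let $\theta$ be a linear functional on curvature tensors, parallel along a curve.
By (\ref{rec}), the tensors $\theta(\nabla^jR)$, $j<k$, satisfy a homogeneous
linear system of ordinary differential equations. So they vanish along the whole
curve if they do at one point. The second claim follows by differentiating
(\ref{rec}).
\end{proof}

The {\it nullity space\/} $\cN_x$ consists of all $y\in T_xM$ with
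$R(y,\,\cdot\,)=0$. The next lemma is standard, cf.\ \cite{chern-kuiper}.

\begin{lemma}\label{null}
Let $\dim\cN$ be constant near $x$. Then $\cN$ is autoparallel, and each
$y\in\cN_x$ defines an endomorphism $C=C_y$ of $T_xM/\cN_x$ by $CX=\nabla_Xy$,
with $y$ extended to any section of $\cN$. If $R_s$ is the curvature tensor at
$\exp_xsy$, carried to $x$ by parallel transport along the geodesic, then, for
small $s$,
\begin{equation}\label{rsc}
R_s(X+sCX,\,Z+sCZ)\,=\,R_0(X,Z).
\end{equation}
\end{lemma}
\begin{proof}
For sections $y,y'$ of $\cN$, the second Bianchi identity for $X,Z,y$, applied to
$y'$, gives $R(X,Z)\nabla_yy'=0$. Thus $\cN$ is autoparallel. Extend $y\ne0$ to a
section of $\cN$ with geodesic integral curves, and extend $X,Z$ to fields
commuting with $y$. Along the geodesic, $X$ is a Jacobi field with $X''=0$ and
$X'=\nabla_Xy$, and likewise for $Z$. The Bianchi identity now reads
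$\nabla_y[R(X,Z)]=0$, which is (\ref{rsc}).
\end{proof}

Let $V$ be a vector space with a pseudo-Euclidean inner product $\langle\,,\rangle$,
and let $\gamma$ be the corresponding flat metric. A {\it pp-wave\/} is an open
subset of $\bbR^2\times V$, with coordinates $t,s,\psi$, carrying a metric
\begin{equation}\label{ppw}
g\,=\,2h\,dt^2+\,2\,dt\,ds\,+\,\gamma,\qquad h=h(t,\psi).
\end{equation}
For linear coordinates $\psi^i$ in $V$, one has $\nabla dt=0$ and
$\nabla d\psi^i=(\operatorname{grad}h)^i\,dt\otimes dt$, the gradient being taken
in $V$. Hence the $2$-forms $dt\wedge d\psi^i$ are parallel. Furthermore,
\begin{equation}\label{cpp}
R\,=\,\sum_{i,j}f_{ij}\,(dt\wedge d\psi^i)\otimes(dt\wedge d\psi^j),\qquad
f_{ij}=\partial_i\partial_jh.
\end{equation}
Thus (\ref{rec}) amounts to $\nabla^kf_{ij}=f_{ij}\tau$ for the scalar functions
$f_{ij}$.

The following normal form is well known, cf.\ \cite{globke-leistner}. The proof is
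that of \cite[Lemma~5.1]{derdzinski-roter}.

\begin{lemma}\label{brink}
Let $u\ne0$ be a parallel null vector field with $R(v,w)=0$ for all
$v,w\in u^\perp$. Near any point, $g$ has the form {\rm(\ref{ppw})} with
$u=\partial_s$, where $h$ and $\operatorname{grad}h$ vanish at $\psi=0$.
\end{lemma}
\begin{proof}
Choose a null geodesic $x(t)$ through the point with $g(\dot x,u)=1$. Let $V$ be
the space of parallel fields $\psi$ along it orthogonal to $\dot x$ and $u$, and
use $(t,s,\psi)\mapsto\exp_{x(t)}(\psi(t)+su)$ as coordinates. The leaves of
$u^\perp$ are totally geodesic and $TM$ is flat along them. So $\partial_s=u$, and
the fields $\partial_i$ are parallel along the leaves. Along each ray
$r\mapsto(t,rs,r\psi)$, the field $\partial_t$ is a Jacobi field with initial
value $\dot x(t)$ and initial derivative $0$. Its second derivative is a multiple
of $u$, since $R(X,Y)$ maps $u^\perp$ into $\bbR u$. Hence $\partial_t=u'+hu$,
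where $u'$ is the leafwise parallel extension of $\dot x$, and $h$ vanishes to
second order along the geodesic. This gives (\ref{ppw}), with $\partial_sh=0$
because $u$ is a Killing field.
\end{proof}

\section{The Olszak distribution}\label{oldi}
Let $\fm=\fm_x$ be the span of all $R(X,Y)$ at $x$. We define the {\it Olszak
space\/} $\cD=\cD_x$ to consist of all $u\in T_xM$ with $u\wedge\Om=0$ for every
$\Om\in\fm$, and set $d=\dim\cD$. For $u\ne0$, the relation $u\in\cD$ means that
$\fm\subset u\wedge T_xM$ or, equivalently, that $R(v,w)=0$ for all
$v,w\in u^\perp$.

Suppose that $R_x\ne0$. Then $d\le2$ and $\cN$ is orthogonal to $\cD$. Also, $d=2$
if and only if $R=\ve\,\Om\otimes\Om$ with $\ve=\pm1$ and a decomposable $\Om$, and
then $\Om$ spans $\Lambda^2\cD$, while $\cN=\cD^\perp$.

From now on $(M,g)$ is $k$-recurrent, and $U$ is the nonempty open set where
$\nabla^kR\ne0$. On $U$ both $\tau$ and $R$ are nonzero.

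\begin{lemma}\label{olsz}
One has $R\cdot R=0$ on $M$. At every point of $U$,
\begin{enumerate}
\item[(a)] all $1$-forms $\tau(X_1,\dots,X_{k-1},\,\cdot\,)$ lie in $\cD$, so that
$d\in\{1,2\}$,
\item[(b)] if $\dim\cN$ is constant near the point, $R_s$ in {\rm(\ref{rsc})} is a
polynomial in $s$,
\item[(c)] either $d=2$ and $\cD$ is nondegenerate, or $\fm\subset u\wedge u^\perp$
for a null vector $u\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiating the second Bianchi identity $k-1$ times, we get (a). Hence
$\tau(y,\dots,y)=0$ for $y\in\cN$, so that $d^kR_s/ds^k=0$, which proves (b).

View $R\cdot R$ as a trilinear form on bivectors. Its cyclic sum is zero for every
metric; this is Walker's identity \cite{walker}. By (\ref{rec}) and (\ref{ric}),
inserting $k-2$ vectors into the derivative slots of $\nabla^{k-2}(R\cdot R)$ gives
$\sigma\otimes R$, with a linear form $\sigma$ on bivectors. The symmetric product
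of $\sigma$ and $R$ thus vanishes, and so $\sigma=0$ or $R=0$. Therefore
\begin{equation}\label{nrr}
\nabla^{k-2}(R\cdot R)\,=\,0\quad\text{on }M,
\end{equation}
and $(R\,\cdot)^jR=0$ for large $j$.

Fix $x\in U$ and $u\in\cD_x\smallsetminus\{0\}$. Let $T=(R\,\cdot)^jR$ be the last
term of this sequence which is nonzero at $x$, where $j\ge0$. It is a tensor
product expression in $j+2$ bivectors, annihilated by $\fm$. Its first factors
span a subspace $\fj$ such that
\[
\{0\}\ne\fj\subset\fm,\qquad[\fm,\fj]\subset\fj.
\]
Note that
\begin{equation}\label{brk}
[u\wedge p,\,u\wedge q]\,=\,g(u,u)\,p\wedge q\,-\,g(u,p)\,u\wedge q\,
+\,g(u,q)\,u\wedge p.
\end{equation}

Suppose that $u$ is not null. Let $0\ne u\wedge p\in\fj$ and $u\wedge q\in\fm$, with
$p,q\in u^\perp$. By (\ref{brk}), $p\wedge q$ lies in $u\wedge T_xM$, and so it is
zero. Thus $\dim\fm=1$.

Suppose that $u$ is null. Then $\fa=u\wedge T_xM$ is a Lie algebra containing
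$\fm$, and so $T\in\fa^{\otimes(j+2)}$. If $\fm\not\subset u\wedge u^\perp$, choose
$A=u\wedge p\in\fm$ with $g(u,p)=1$. On $\fa=\bbR A\oplus(u\wedge u^\perp)$, the
operator $\operatorname{ad}A$ equals $0$ on the first summand and $-1$ on the
second. Now $A\cdot T=0$ forces $T$ to be a multiple of $A^{\otimes(j+2)}$. Hence
$\fj=\bbR A$, and $[\fm,A]\subset\bbR A$ gives $\fm=\bbR A$.

Thus either $\dim\fm=1$, or $\fm\subset u\wedge u^\perp$ with $u$ null. If
$\dim\fm=1$ and the plane $\cD$ is degenerate, the second alternative holds for any
nonzero vector in $\cD\cap\cD^\perp$. This proves (c). In both cases $\fm$ is
Abelian, so that $R\cdot R=0$ on $U$ and, by (\ref{nrr}), on $M$.
\end{proof}

\section{The case $d=2$}\label{tcdt}
The signature is arbitrary in this section.

\begin{lemma}\label{rkone}
Let $d=2$ on an open subset of $U$, and let $x$ be a point of that subset at which
$\cD$ fails to be parallel. Near $x$, there is a nowhere zero section $z$ of $\cD$
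such that
\begin{enumerate}
\item[(a)] $z^\perp$ is autoparallel, and $\cD$ is parallel along $z^\perp$,
\item[(b)] $\cD$ is degenerate,
\item[(c)] $z$ is null.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $R=\ve\,\Om\otimes\Om$. The bundle $TM/\cN$ has rank two, and (\ref{rsc})
becomes $\det(1+sC_y)R_s=R_0$. By Lemma~\ref{olsz}(b), $\det(1+sC_y)=1$, that is,
each $C_y$ is nilpotent. A vector space of nilpotent $2\times2$ matrices is at most
one-dimensional. Since $\cN=\cD^\perp$ is not parallel at $x$, the $C_y$ are not
all zero. Near $x$, the nonzero ones thus have a common kernel, equal to their
image. We write it as $z^\perp/\cN$, with $z\in\cD$. As
$(\nabla_X\Om)(y,Z)=-\Om(C_yX,Z)$,
\begin{equation}\label{nom}
(\nabla_X\Om)(y,Z)\,=\,c(y)\,g(z,X)\,g(z,Z)\quad\text{for }y\in\cN,
\end{equation}
where $c$ is a nonzero linear form on $\cN$.

So $\cN$ and $\cD$ are parallel along $z^\perp$, and all derivatives of sections of
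$\cN$ lie in $z^\perp$. Choose a section $y$ of $\cN$ with $c(y)\ne0$, and a field
$w$ with $g(z,w)=1$. Then $\nabla_wy$ and $\cN$ span $z^\perp$. For a section $X$
of $z^\perp$, the relation $R(X,w)y=0$ shows that
$\nabla_X\nabla_wy=\nabla_w\nabla_Xy+\nabla_{[X,w]}y$ lies in $z^\perp$. This
proves (a).

To prove (b), write $k=2j+i$ with $i\in\{1,2\}$. Since $\Om\cdot\Om=0$, we have
$(R\,\cdot)^jT=\ve^j\Om^{\otimes j}\otimes(\Om\,\cdot)^jT$ for any tensor $T$. By
(\ref{rec}) and (\ref{ric}), the values of $(\Om\,\cdot)^j\nabla^iR$ are therefore
multiples of $R$, and so they vanish when $y$ is inserted. By (\ref{nom}), with a
semicolon separating off the derivative slots,
\begin{equation}\label{two}
\begin{array}{l}
\nabla R(\,\cdot\,;y,\,\cdot\,,\,\cdot\,,\,\cdot\,)\,=\,\ve\,c(y)\,z\otimes z
\otimes\Om,\\[2pt]
\nabla^2R(\,\cdot\,,\,\cdot\,;y,\,\cdot\,,y,\,\cdot\,)\,=\,2\ve\,c(y)^2z^{\otimes4}.
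\end{array}
\end{equation}
As $\Om y=0$, it follows that $(\Om\,\cdot)^jz^{\otimes2i}=0$. If $\cD$ were
nondegenerate, $\Om$ would be semisimple and invertible on $\cD$. Semisimplicity
would give $\Om\cdot z^{\otimes2i}=0$, and hence $\Om z=0$, a contradiction.

Assertion (c) is proved in Appendix~I.
\end{proof}

\begin{theorem}\label{anysg}
Every $k$-recurrent pseudo-Riemannian manifold satisfies $R\cdot R=0$. Moreover,
either
\begin{enumerate}
\item[(i)] each point has a neighborhood isometric to the product of a surface and
a flat manifold, or
\item[(ii)] the scalar curvature is identically zero, and at each point where
$\nabla^kR\ne0$ there is a null vector $u\ne0$ with $R(u,\,\cdot\,)=0$ and
$R(v,w)=0$ for all $v,w\in u^\perp$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first claim is part of Lemma~\ref{olsz}. The scalar curvature is nonzero in
the first case of Lemma~\ref{olsz}(c), and zero in the second. If it vanishes on
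$U$, then it vanishes on $\cE$, and hence on $M$, by Lemma~\ref{span}. This gives
(ii).

Otherwise, $\cD$ is a nondegenerate plane field on a nonempty open set, where it is
parallel by Lemma~\ref{rkone}(b). On that set $\cE$ is the line bundle spanned by
$\Om\otimes\Om$. Since $\cE$ is parallel, $\cD$ extends to a parallel nondegenerate
plane field on $M$, with $R(\cD^\perp,\,\cdot\,)=0$. The local de Rham--Wu theorem
\cite{wu} yields (i).
\end{proof}

In the Riemannian signature (ii) cannot occur, and one recovers the classification
of \cite{senovilla-26} quoted in the Introduction.

\section{The Lorentzian case}\label{lorc}
Consider the following three types of Lorentzian manifolds, with $V$ Euclidean.
\begin{enumerate}
\item[(I)] Products of a surface and a flat manifold.
\item[(II)] The pp-waves (\ref{ppw}) in which $h$ depends only on $t$ and on
$\langle e,\psi\rangle$, for a fixed unit vector $e\in V$. These are products of
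three-dimensional pp-waves and Euclidean spaces.
\item[(III)] The plane waves (\ref{ppw}) with $2h=\langle A(t)\psi,\psi\rangle$,
where $A$ is a curve of self-adjoint operators in $V$ such that
\begin{equation}\label{ode}
d^kA/dt^k\,=\,\lambda A
\end{equation}
for some function $\lambda$ of $t$.
\end{enumerate}

\begin{theorem}\label{main}
Let $k\ge2$. For any $k$-recurrent Lorentzian manifold, one of the types {\rm(I)},
{\rm(II)}, {\rm(III)} has the property that every point has a neighborhood
isometric to an open subset of a manifold of that type.

Conversely, the manifolds {\rm(III)} satisfy {\rm(\ref{rec})} with
$\tau=\lambda\,dt^{\otimes k}$, while those of types {\rm(I)} and {\rm(II)} satisfy
{\rm(\ref{rec})}, for every $k$, on the set where $R\ne0$.
\end{theorem}
We prove Theorem~\ref{main} at the end of Section~\ref{potm}.

\begin{corollary}
A simply connected $k$-recurrent Lorentzian manifold not of type {\rm(I)} carries a
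nonzero parallel null vector field. A Ricci-flat $k$-recurrent Lorentzian manifold
is locally a plane wave {\rm(III)} with $\operatorname{tr}A=0$.
\end{corollary}
\begin{proof}
In types (II) and (III), $\cE$ determines the parallel line spanned by
$\partial_s$, and the connection in this line bundle is flat. Ricci-flat metrics of
types (I) and (II) are flat, and the Ricci tensor of (III) is
$-(\operatorname{tr}A)\,dt\otimes dt$.
\end{proof}

\begin{remark}\label{exotic}
Theorem~\ref{main} cannot be extended to metrics with at least two minuses and two
pluses. Let $V=\bbR^2$, with coordinates $x,y$ and $\gamma=2\,dx\,dy$, and let
$h=x^3+6t^{-2}xy$ for $t>0$. The nonzero functions $f_{ij}$ in (\ref{cpp}) are $6x$
and $6t^{-2}$. Since
\[
\nabla^2x\,=\,6t^{-2}x\,dt\otimes dt,\qquad
\nabla^2t^{-2}\,=\,6t^{-4}\,dt\otimes dt,
\]
we have $\nabla^2R=6t^{-2}dt\otimes dt\otimes R$. Here $d=1$, so that $R$ is not of
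the rank-one form occurring in (I) and (II). Nor is the metric a plane wave, as $R$
is not parallel along $\cD^\perp$. Products with flat factors realize all the other
signatures in question.
\end{remark}

\section{Parallelism of the null line}\label{pnul}
In this section $g$ is Lorentzian. We work in an open subset of $U$ on which
$\dim\cN$ is constant and $\fm\subset u\wedge u^\perp$, for a nowhere zero null
vector field $u$. Then $u\in\cN\subset u^\perp$.

Choose a null field $u'$ with $g(u,u')=1$. The curvature is determined by the
symmetric form $b(v,w)=R(u',v,u',w)$ on $u^\perp$, whose kernel is $\cN$. We have
$d=1$ if and only if $\operatorname{rank}b\ge2$. For $v,w\in u^\perp$, set
\[
B(v,w)\,=\,g(\nabla_vu,w).
\]
Thus $B=0$ means that $u^\perp$ is autoparallel.

By (\ref{rsc}), $R_s$ has the same image as $R_0$. So it is determined by the forms
$b_s(v,w)=R_s(u',v,u',w)$, which are polynomial in $s$ by Lemma~\ref{olsz}(b). If
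$C=C_y$ preserves $u^\perp/\cN$, then (\ref{rsc}) becomes
\begin{equation}\label{bsc}
[1+s\,g(u,Cu')]\;b_s(v+sCv,\,w)\,=\,b(v,w)\quad\text{for }v,w\in u^\perp.
\end{equation}

\begin{lemma}\label{totg}
If $d=1$, then $u^\perp$ is autoparallel.
\end{lemma}
\begin{proof}
For $v,w,p,q\in u^\perp$ one has $(\nabla_{u'}R)(v,w,p,q)=0$. The Bianchi identity
for $u',v,w$ therefore gives
\[
B(v,p)b(w,q)-B(v,q)b(w,p)-B(w,p)b(v,q)+B(w,q)b(v,p)\,=\,0.
\]
Take a basis of $u^\perp$ consisting of $e_0=u$ and orthonormal vectors
$e_1,e_2,\dots$ which diagonalizes $b$, with diagonal entries $b_i$. Setting
$v=e_i$, $p=e_l$ and $w=q=e_j$, we get
\[
B_{il}\,b_j+\,B_{jj}\,b_i\,\delta_{il}\,=\,0\qquad\text{whenever }i,l\ne j.
\]
If $\operatorname{rank}b\ge3$, these relations give $B=0$.

Now let $\operatorname{rank}b=2$ and $b_1b_2\ne0$. Then $B_{il}=0$ unless
$i,l\in\{1,2\}$, and $B_{11}b_2+B_{22}b_1=0$. Apply (\ref{bsc}) to $y=u$. Here
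$g(u,Cu')=0$, and $C$ acts on the plane $u^\perp/\cN$ with the matrix $[B_{il}]$.
Taking determinants, we see that $\det(1+sC)$ divides a nonzero constant, so that
this matrix is nilpotent. Differentiating (\ref{bsc}) at $s=0$ and using the
symmetry of $b_s$, we also get $B_{12}b_2=B_{21}b_1$.

If $b_1=b_2$, the matrix is symmetric and nilpotent, and hence zero. If
$b_1\ne b_2$, vanishing of the trace gives $B_{11}=B_{22}=0$. Then
$B_{12}B_{21}=0$, and again $B=0$.
\end{proof}

\begin{lemma}\label{para}
If $u^\perp$ is autoparallel, then the line bundle $\bbR u$ is parallel, and is
locally spanned by a parallel vector field.
\end{lemma}
\begin{proof}
The second claim follows from the first, as $R(X,Y)u=0$. Choose orthonormal fields
$e_i$ spanning $\{u,u'\}^\perp$, and let $a$ be the component of $\nabla_{u'}u$ in
their span. Since $\bbR u$ is parallel along $u^\perp$, we have to show that $a=0$.
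Suppose that $a\ne0$ at a point $x$.

{\it Step 1: $b(a,\,\cdot\,)\ne0$.} Otherwise $a\in\cN_x$. The operator $C=C_a$
preserves $u^\perp/\cN$, as $B=0$, while $g(u,Cu')=-|a|^2$. The polynomial identity
(\ref{bsc}), evaluated at $s=|a|^{-2}$, then gives $b=0$, a contradiction.

{\it Step 2: weights.} Assign to $u,e_i,u'$ the weights $1,0,-1$. We say that a
covariant tensor has {\it order at most $m$\/} if it vanishes on all tuples of
these vectors with total weight greater than $m$. (This is the boost order, used in
a similar way in \cite{pravda}.) Orders add under products and contractions. If a
tensor field $T$ has order at most $m$, then so does $\nabla_vT$ for
$v\in u^\perp$, while $\nabla_{u'}T$ has order at most $m+1$.

We claim that every $\nabla^jR$ has order at most $-2$, all of its slots being
counted. This is clear for $j=0$, and we use induction on $j$. By (\ref{ric}), a
permutation of the derivative slots changes $\nabla^jR$ by contractions of products
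$\nabla^lR\otimes\nabla^{j-2-l}R$, which have order at most $-4$. So, when
evaluating $\nabla^jR$ on a tuple of total weight greater than $-2$, we may reorder
the derivative arguments. If one of them is some $e_i$ or $u'$, we put it first,
and obtain $0$ by the preceding paragraph and the inductive hypothesis. If all of
them equal $u$, we obtain $0$ because $R$ is parallel along the geodesics tangent
to $u$. The latter follows from (\ref{bsc}) with $y=u$, since $C_u$ vanishes on
$u^\perp/\cN$ and $g(u,C_uu')=0$. The claim is proved.

Let $F$ be the space of algebraic curvature tensors at $x$ of order at most $0$. By
the claim, $R,\nabla R$ and $\nabla^2R$ have values in $F$. By Lemma~\ref{span}, so
do $\nabla^kR,\nabla^{k+1}R$ and $\nabla^{k+2}R$.

{\it Step 3: $\nabla^jR$ has values in $F$ for all $j\le k+2$.} Choose
$v\in u^\perp$ with $\mu=b(a,v)\ne0$, and set $A=(\nabla_{u'}R)(u',v)$ at $x$.
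Differentiating the relation $R(\,\cdot\,,\,\cdot\,)u=0$, we get
$Au=-R(u',v)a=\mu u$. Thus $A$ preserves the flag $\bbR u\subset u^\perp\subset T_xM$,
and acts on its successive quotients by $\mu$, a skew-adjoint operator in a
Euclidean space, and $-\mu$. Consequently, $A$ preserves $F$. Its eigenvalues on
tensors of order at most $-2$ have real parts $m\mu$ with $m\ge2$, so that $A$ acts
invertibly on such tensors.

For $T=\nabla^jR$, the Leibniz rule gives
\[
A\cdot T\,=\,[\nabla_{u'}(R\cdot T)](u',v)\,-\,R(u',v)\cdot\nabla_{u'}T.
\]
The operator $R(u',v)$ also preserves $F$. Hence, if $\nabla^{j+1}R$ and
$\nabla^{j+3}R$ have values in $F$, then so does $A\cdot T$, by (\ref{ric}). Since
$T$ has order at most $-2$, invertibility of $A$ implies that $T$ has values in
$F$. Step 3 now follows by downward induction, starting from $j=k-1$.

{\it Step 4: $\nabla^3R(u',u',u')\notin F$.} Transport all objects to $x$ along the
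geodesic $s\mapsto\exp_xsu'$. The null line at $s$ is spanned by
$u_s=u+a_s-|a_s|^2u'/2$, where $a_s\in\{u,u'\}^\perp$ and $a_s=sa+O(s^2)$. The
vectors $e_{i,s}=e_i-g(a_s,e_i)u'$ are orthonormal and orthogonal to $u_s$. The
curvature tensor at $s$ thus equals
\[
\sum_{i,j}b_{ij}(s)\,(u_s\wedge e_{i,s})\otimes(u_s\wedge e_{j,s}),\qquad
b_{ij}(0)=b(e_i,e_j).
\]
For $w\in\{u,u'\}^\perp$, its value on $(u,u',u,w)$ is
\[
s^3\,b\big(a,\ g(a,w)a-|a|^2w/2\big)\,+\,O(s^4).
\]
The operator $w\mapsto g(a,w)a-|a|^2w/2$ is invertible. By Step 1, the coefficient
of $s^3$ is therefore nonzero for some $w$. As the tuple $(u,u',u,w)$ has weight
$1$, Step 4 follows.

Steps 3 and 4 contradict each other, and so $a=0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{potm}
We begin with a consequence of (\ref{rec}) for a pp-wave (\ref{ppw}) with $V$
Euclidean. Treat $f=[f_{ij}]$ as a function valued in self-adjoint operators of
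$V$. For $p\in V$, let $\partial_p$ be the derivative in the direction of $p$, and
let
\[
L_p\,=\,\sum_{i,j}f_{ij}\,p^i\,\partial_j
\]
be the derivative in the variable direction $fp$. Give $\partial_p$ the weight $1$
and $L_p$ the weight $3$. A {\it word\/} is a composite of such operators, and its
weight is the sum of their weights.

For any function $\varphi$ of $(t,\psi)$, the tensors $d\varphi\wedge dt$ and
$R\cdot d\varphi$ equal
\[
\sum_i(\partial_i\varphi)\,d\psi^i\wedge dt\qquad\text{and}\qquad
-\sum_i(L_i\varphi)\,(dt\wedge d\psi^i)\otimes dt.
\]
The forms $dt$ and $dt\wedge d\psi^i$ are parallel. So, by (\ref{ric}), the
components of $\nabla^m(\partial_p\varphi)$ and $\nabla^m(L_p\varphi)$ are constant
linear combinations of those of $\nabla^{m+1}\varphi$ and $\nabla^{m+3}\varphi$,
respectively. It follows that, if $P$ is a word of weight $k-m$, then
\begin{equation}\label{wrd}
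\nabla^m(Pf)\,=\,\tau_P\otimes f,
\end{equation}
where the components of $\tau_P$ are constant linear combinations of those of
$\tau$. We also note that
\begin{equation}\label{hes}
\nabla^2\varphi(\partial_t,\partial_t)\,=\,\partial_t^2\varphi\,
+\,\langle\operatorname{grad}h,\operatorname{grad}\varphi\rangle.
\end{equation}

\begin{lemma}\label{local}
In a $k$-recurrent Lorentzian manifold, every nonempty open subset of $U$ contains
a nonempty open set on which
\begin{enumerate}
\item[(a)] $d=2$ and $\cD$ is parallel, or
\item[(b)] there is a parallel null vector field $u\ne0$ with
$\fm\subset u\wedge u^\perp$ and $\nabla_vR=0$ for all $v\in u^\perp$.
\end{enumerate}
\end{lemma}
\begin{proof}
We shrink the given set freely, and assume that (a) holds on no nonempty open
subset of it. We may suppose that $d$ and $\dim\cN$ are constant.

If $d=1$, then $\cD$ is spanned by a null field $u$ with
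$\fm\subset u\wedge u^\perp$, by Lemma~\ref{olsz}(c), and $u^\perp$ is autoparallel
by Lemma~\ref{totg}. If $d=2$, let $u$ be the field $z$ of Lemma~\ref{rkone}. The
only null line in a degenerate plane of a Lorentzian space is its radical. So again
$\fm\subset u\wedge u^\perp$, and $u^\perp$ is autoparallel.

By Lemmas~\ref{para} and~\ref{brink}, $g$ has the form (\ref{ppw}) on a product
neighborhood. We must show that, on a smaller open set, $f$ does not depend on
$\psi$.

{\it The case $d=2$.} Here $f=K\,e\otimes e$, with $K\ne0$ and a unit vector $e$.
By Lemma~\ref{rkone}(a), $e$ depends only on $t$. As $\cD$ is not parallel, we may
assume that $de/dt\ne0$. Since $f$ is a Hessian, $K$ is, for each $t$, a function
of $\xi=\langle e,\psi\rangle$.

Fix $t_0$, and let $e_0$ and $y$ be the values of $e$ and $de/dt$ at $t_0$. The
functions
\[
\varphi_1=\langle fy,e_0\rangle,\qquad\varphi_2=\langle fy,y\rangle
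\]
have the form $\varphi_l=(t-t_0)^l\,[\,|y|^{2l}K+O(t-t_0)]$. Let $P$ be a word of
weight $k-l$ in $\partial_{e_0}$ and $L_{e_0}$. By (\ref{wrd}),
$\nabla^l(P\varphi_l)=0$ at $t=t_0$. Evaluating this on $\partial_t$, and using
(\ref{hes}) if $l=2$, we obtain $PK=0$ at $t=t_0$.

There $\partial_{e_0}=d/d\xi$ and $L_{e_0}=K\,d/d\xi$. So $K$ is annihilated by all
words of weights $k-1$ and $k-2$ in these two operators. In particular, $K$ is a
polynomial in $\xi$. If it were nonconstant, so would be every $L_{e_0}^jK$, and
the words $L_{e_0}^j$ and $\partial_{e_0}L_{e_0}^j$ would not annihilate $K$. Their
weights are $3j$ and $3j+1$, and one of the numbers $k-1,k-2$ has this form. Thus
$K$ does not depend on $\psi$.

{\it The case $d=1$.} By Lemma~\ref{olsz}(a), $\tau$ vanishes when its last
argument is tangent to $V$. Hence
\begin{equation}\label{pol}
\nabla^{k-1}(\partial_pf)\,=\,0\quad\text{for all }p\in V,
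\end{equation}
and $h$ is a polynomial in $\psi$ of degree at most $k+1$. We may assume that its
degree $m$ does not depend on $t$, and we need to show that $m\le2$.

Suppose that $m\ge3$. Fix $t$, let $h_m$ be the leading homogeneous part of $h$,
and let $e$ maximize $|h_m|$ on the unit sphere. Then $\operatorname{grad}h_m(e)$
is a multiple of $e$, so that
\begin{equation}\label{ray}
(\operatorname{Hess}h_m)_{re}\,e\,=\,\kappa\,r^{m-2}e,\qquad
\kappa=m(m-1)h_m(e)\ne0.
\end{equation}
Thus the leading part of the vector field $L_e$ is tangent to the line $\bbR e$,
and equals $\kappa r^{m-2}d/dr$ there. The leading part of
$\varphi=\partial_e\langle fe,e\rangle$ restricts to $(m-2)\kappa r^{m-3}$ on that
line. If $m\ge4$, it follows that $L_e^j\varphi\ne0$ for all $j$. However,
(\ref{pol}) gives $L_e^j\varphi=0$ for $3j\ge k-1$. So $m=3$, and this case is
excluded in Appendix~II.
\end{proof}

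We can now prove Theorem~\ref{main}. The converse part is clear: in (I) and (II),
$R$ is locally a function times a nonzero parallel tensor, while in (III) we have
$f=A$ and $\nabla^kf=dt^{\otimes k}\otimes d^kA/dt^k$.

Let $(M,g)$ be $k$-recurrent and Lorentzian. Suppose first that
Lemma~\ref{local}(a) holds on some nonempty open set. By Lemma~\ref{span}, $\cE$ is
then a line bundle on $M$, locally spanned by $\Om\otimes\Om$, where $\Om$
represents a parallel plane field. If that plane field is nondegenerate, we obtain
type (I), as in Theorem~\ref{anysg}. If it is degenerate, its radical is locally
spanned by a parallel null field $u$, to which Lemma~\ref{brink} applies near any
point. By (\ref{cpp}), $f$ is a function times $e\otimes e$, for a constant unit
vector $e$. As $\operatorname{grad}h=0$ at $\psi=0$, the function $h$ is constant in
the directions orthogonal to $e$. This is type (II).

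Otherwise, Lemma~\ref{local}(b) holds near every point of a dense open subset of
$U$. At such a point, all tensors in $\cE$ have their images in $u\wedge u^\perp$,
and any nonzero one determines the line $\bbR u$. Since $\cE$ is parallel, these
lines extend to a parallel null line bundle on $M$, with
$\fm\subset u\wedge u^\perp$ everywhere. Its local sections $u$ may be chosen
parallel.

Let $S$ be the restriction of $\nabla R$ to derivative arguments in the parallel
subbundle $u^\perp$. Then $S=0$ on a dense open subset of $U$, and so on $U$.
Outside $U$ we have $\nabla^kR=0$. Thus $\nabla^{k-1}S=0$ on all of $M$. As $S$
vanishes on a nonempty open set, $S=0$ identically.

In the coordinates of Lemma~\ref{brink}, near any point of $M$, we therefore have
$f=A(t)$ and $2h=\langle A(t)\psi,\psi\rangle$. Evaluating (\ref{rec}) on
$\partial_t,\dots,\partial_t$ along the curve $s=0$, $\psi=0$, we get (\ref{ode}).
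This is type (III), and the proof is complete.

\section*{Appendix I: Proof of Lemma~\ref{rkone}{\rm(c)}}
Suppose that $z$ is not null at some point. Choose a geodesic from that point,
tangent to $z^\perp$, with velocity $v\notin\cN$ and parameter $s$. By
Lemma~\ref{rkone}(a), both $z^\perp$ and $\cN$ are parallel along it. We may thus
take $z$ to be parallel along the geodesic, so that $\delta=g(z,z)$ is a nonzero
constant. Choose parallel fields $w$ and $y$ along it with $g(z,w)=1$, $y\in\cN$
and $c(y)\ne0$ at $s=0$. Set
\[
\omega=\Om(v,w),\qquad K=\ve\,\omega^2,\qquad\chi=(\nabla_w\Om)(y,w).
\]
Then $\omega\ne0$, and $\Om/\omega$ is parallel along the geodesic. For any Jacobi
field $J$,
\begin{equation}\label{jac}
g(z,J)''\,=\,R(v,J,v,z)\,=\,\delta K\,g(z,J),
\end{equation}
and every solution of this scalar equation arises from some $J$.

Consider a variation of geodesics with parameter $r$ and variation field $J$.
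Extend $y$ and $w$ so that they are parallel along each geodesic of the variation,
and let $v$ denote the velocity. At $r=0$ the field $\nabla_ry$ is parallel, since
$R(\,\cdot\,,\,\cdot\,)y=0$. By (\ref{nom}),
\begin{equation}\label{var}
\Om(y,w)\,=\,r\,[\,\chi\,g(z,J)+\Om(\nabla_ry,w)]\,+\,O(r^2),
\end{equation}
where $\Om(\nabla_ry,w)$ is a constant multiple of $\omega$.

First let all geodesics of the variation be tangent to $z^\perp$, with $J(0)=w$ and
$y\in\cN$ for all $r$. Then $\Om(y,w)=0$ identically. So $\chi\rho$ is a nonzero
constant multiple of $\omega$, where $\rho=g(z,J)$. After rescaling $y$, we have,
for small $s$,
\[
\chi=\omega/\rho,\qquad\rho''=\delta K\rho.
\]

Next let $J$ be arbitrary, and choose the extension of $y$ with $\nabla_ry=0$ at
$r=0$. Put $q=g(z,J)/\rho$. By (\ref{var}), the functions $R(v,w,v,w)$,
$R(y,w,v,w)$ and $R(y,w,y,w)$ equal
\[
K+O(r),\qquad rKq+O(r^2),\qquad r^2Kq^2+O(r^3).
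\]
By (\ref{rec}), all three satisfy $\partial_s^k\phi=\tau(v,\dots,v)\phi$. Comparing
the lowest-order terms in $r$, we conclude that
\begin{equation}\label{thr}
K,\ Kq\ \text{ and }\ Kq^2\ \text{ solve }\ \phi^{(k)}=\lambda\phi,
\quad\text{where }\lambda=K^{(k)}/K.
\end{equation}
In view of (\ref{jac}), we may take $q$ to be a primitive of $\rho^{-2}$.

Now, by (\ref{two}),
\[
\nabla R(w;y,w,v,w)=K/\rho,\qquad\nabla^2R(w,w;y,w,y,w)=2K/\rho^2.
\]
The derivatives of these functions of orders $k-1$ and $k-2$, respectively, are
components of $\nabla^kR=\tau\otimes R$ with $y$ in a slot of $R$, and so they
vanish. Thus $K/\rho$ and $K/\rho^2$ are nonzero polynomials, and $\rho,K,\lambda$
are rational functions of $s$. The equation $\rho''=\delta(K/\rho)\rho^2$ shows, by
comparing degrees, that $\rho$ is not a polynomial. So $\rho$ has a pole
$s_0\in\mathbf{C}$, of some order $m\ge1$.

Continue (\ref{thr}) analytically to a punctured neighborhood of $s_0$. Adding a
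constant to $q$ does not affect (\ref{thr}), so we may assume that $q(s_0)=0$. Then
$K=\rho''/(\delta\rho)$, $Kq$ and $Kq^2$ have the orders $-2$, $2m-1$ and $4m$ at
$s_0$. Write $[\alpha]=\alpha(\alpha-1)\cdots(\alpha-k+1)$. Computing the limit of
$(s-s_0)^k\lambda$ from each of the three solutions, we get
\[
[2m-1]\,=\,[4m]\,=\,[-2]\,\ne\,0.
\]
But $[2m-1]\ne0$ implies $2m-1\ge k$, and then $[2m-1]<[4m]$. This contradiction
proves (c).

\section*{Appendix II: The cubic case in Lemma~\ref{local}}
Suppose that $d=1$, that is, $\operatorname{rank}f\ge2$, and that $h$ is of degree
$3$ in $\psi$ for each $t$. Then
\[
f\,=\,A+c_\psi,\qquad\text{where }c_p=\partial_pf.
\]
Both $A$ and $c$ depend only on $t$, and $\langle c_pq,r\rangle$ is symmetric in
$p,q,r$. For fixed $t$, let $W$ be the span of all vectors $c_pq$. It is the
orthogonal complement of $\{p:c_p=0\}$, so that $p\mapsto c_p$ is injective on $W$.
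By (\ref{ray}), $W$ contains a unit vector $e$ with $c_ee=\kappa e$ and
$\kappa\ne0$.

Write $k=3j+i$ with $i\in\{0,1,2\}$. If $j=0$, then $i=2$, as $k\ge2$. Let
$P=L_{p_1}\!\cdots L_{p_j}$. By induction on $j$, the function $Pf$ is affine in
$\psi$, with the linear part $c_{Q\psi}$, where $Q$ is the product of
$c_{p_1},\dots,c_{p_j}$ in a fixed order. Define
\[
G\,=\,Pf,\qquad G\,=\,\partial_qPf,\qquad\text{or}\qquad
G\,=\,\nabla^2(Pf)(\partial_t,\partial_t),
\]
according as $i=0$, $1$ or $2$. By (\ref{wrd}), $G$ is a multiple of $f$ at each
point. By (\ref{hes}), the part of $G$ of highest possible degree in $\psi$ is
$c_{Q\zeta}$, where $\zeta=\psi$, $\zeta=q$ or $\zeta=c_\psi\psi/2$, respectively.
Comparing leading parts in the polynomial identity $G\wedge f=0$, we see that
\begin{equation}\label{mul}
Q\zeta\ \text{ is a multiple of }\psi\ \text{ whenever }\ 0\ne\psi\in W.
\end{equation}

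We first show that $\dim W=1$. Let $j\ge1$, and take $q=e$. If all $p_l$ equal $e$,
the multiple in (\ref{mul}) is nonzero at $\psi=e$, and hence for $\psi$ near $e$.
Thus $c_e$ is invertible on $W$. Replacing the leftmost factor of $Q=c_e^j$ by
$c_p$, we see from (\ref{mul}) that all $\psi\in W$ near $e$ are eigenvectors of
$c_pc_e^{-1}$. So every $c_p$ is a multiple of $c_e$, and $\dim W=1$.

If $j=0$, then (\ref{mul}) says that the odd function
$\langle c_\psi\psi,\psi\rangle$ is locally constant on the unit sphere of $W$. As
it is nonzero at $e$, the sphere is disconnected, and again $\dim W=1$.

Therefore $c_\psi=\kappa\langle e,\psi\rangle\,e\otimes e$, with $\kappa\ne0$ and
$e$ depending smoothly on $t$.

If $i\in\{0,1\}$, then $j\ge1$, and $G$ is a multiple of $e\otimes e$. It is not
identically zero when $q$ and all $p_l$ equal $e$. This makes $f$ a multiple of
$e\otimes e$ at some point, contrary to $\operatorname{rank}f\ge2$.

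Finally, let $i=2$. The function
\[
\partial_qPf\,=\,\kappa^{j+1}\langle e,p_1\rangle\cdots\langle e,p_j\rangle
\langle e,q\rangle\,e\otimes e
\]
depends only on $t$. By (\ref{wrd}), its derivative is a multiple of $f(t,\psi)$
for every $\psi$. The operators $f(t,\psi)$ are not all proportional, since they
have rank at least $2$ while $\partial_ef$ has rank $1$. So that derivative is
zero, and $e$ is constant.

Modulo $\bbR\,e\otimes e$, the function $f$ is now nonzero and depends only on $t$.
Hence $\tau=\lambda\,dt^{\otimes k}$ for a function $\lambda$ of $t$. By
(\ref{wrd}), $G$ then equals $f$ times a function of $t$, and is of degree at most
$1$ in $\psi$. But if all $p_l$ equal $e$, the quadratic part of $G$ is
$\kappa^{j+2}\langle e,\psi\rangle^2\,e\otimes e/2\ne0$. This contradiction excludes
the case $m=3$.

\end{document}
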